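\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,booktabs,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\newcommand{\NS}{\mathrm{NS}}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\HdR}{H_{\mathrm{dR}}}
\newcommand{\Weyl}{\mathsf{W}}
\newcommand{\bfG}{\mathbf{G}}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bG}{\mathbb G}
\newcommand{\bL}{\mathbb L}
\newcommand{\cO}{\mathcal O}
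\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cV}{\mathcal V}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fq}{\mathfrak q}
\newcommand{\tX}{\tilde X}
\newcommand{\eps}{\varepsilon}
\newcommand{\card}[1]{\lvert #1\rvert}
\newcommand{\floor}[1]{\lfloor #1\rfloor}

\title[Automorphism group schemes of K3 surfaces]{On automorphism group schemes of K3 surfaces with rational double points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Smooth K3 surfaces have no infinitesimal automorphisms, but in characteristic $p$ those with rational double points may have many.
For every $p$ we determine the largest order of an infinitesimal group scheme acting on such a surface, which is $2^{21}$ for $p=2$, and the largest dimension of the space of vector fields.
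For $p \geq 5$ we list all these group schemes.
The proofs use Chow rings of semisimple groups:
for any contraction of the superspecial K3 surface, the coordinate ring of the connected automorphism group scheme is the Chow ring modulo $p$ of a group with the same Dynkin diagram.
We also give a bound valid for all surfaces with rational double points.
\end{abstract}

\maketitle

\section{Introduction}

An \emph{RDP K3 surface} is a proper surface $X$ with at worst rational double points (RDPs) whose minimal resolution $\tX$ is a K3 surface.
By a theorem of Rudakov--Shafarevich \cite{RS76}, $\tX$ has no nonzero vector field.
In characteristic $p>0$ this can fail for $X$, and then the identity component $\Aut^0(X)$ of the automorphism group scheme is a nontrivial infinitesimal group scheme.

Matsumoto \cite{Mat1} determined the integers $n$ for which $\mu_n$ acts on an RDP K3 surface.
In particular $\mu_p$ occurs exactly for $p \leq 19$, and the largest powers of $p$ that occur are $32$ for $p=2$, $9$ for $p=3$, and $p$ for $5\le p\le 19$.
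In \cite{Mat2} he studied the quotients by $\mu_p$ and $\alpha_p$.
Surfaces with several independent vector fields appear in characteristic $2$ as canonical coverings of Enriques surfaces \cite{EHS} and as inseparable Kummer surfaces \cite{Mat3}.

In this paper we consider the whole group scheme $\Aut^0(X)$, which is in general neither commutative nor linearly reductive.
Our first result is the infinitesimal counterpart of Kond\=o's theorem \cite{Ko} that the largest finite group acting on a complex K3 surface has order $3840$.

\begin{thm}[Theorems \ref{thm:dimension} and \ref{thm:order} and Proposition \ref{prop:examples}]
The maxima of the order of $\Aut^0(X)$ and of $\dim H^0(X,T_X)$, as $X$ runs over the RDP K3 surfaces in characteristic $p$, are as in Table \ref{table:max}.
\end{thm}

\begin{table}[h]
\caption{Maximal orders and dimensions} \label{table:max}
\begin{tabular}{cccccccc}
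\toprule
$p$ & $2$ & $3$ & $5$ & $7$ & $11$ & $13,17,19$ & $\geq 23$ \\
\midrule
$\card{\Aut^0(X)}$ & $2^{21}$ & $3^8$ & $5^3$ & $7^2$ & $11^2$ & $p$ & $1$ \\
$\dim H^0(X,T_X)$ & $11$ & $6$ & $3$ & $2$ & $2$ & $1$ & $0$ \\
\bottomrule
\end{tabular}
\end{table}

We write $\alpha_p^r \rtimes \mu_p$ for the semidirect product in which $\mu_p$ acts by scalar multiplication.

\begin{thm}[Theorems \ref{thm:structure} and \ref{thm:classification} and Corollary \ref{cor:tame}]
Let $X$ be an RDP K3 surface.
\begin{itemize}
\item $\Aut^0(X)$ is solvable. If $\dim H^0(X,T_X) \geq 3$, its Frobenius kernel is $\alpha_p^r$ or $\alpha_p^r \rtimes \mu_p$ for some $r$.
\item For $5 \leq p \leq 19$, the infinitesimal group schemes acting on RDP K3 surfaces are exactly the subgroup schemes of $\alpha_p^r \rtimes \mu_p$ with $r = \floor{10/(p-1)}$.
\item All finite group schemes acting on RDP K3 surfaces are linearly reductive if and only if $p \geq 13$.
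\end{itemize}
\end{thm}

The numbers in Table \ref{table:max} come from algebraic groups.
The exceptional curves of $\tX \to X$ span a root lattice, and the image of $\Pic(\tX)$ in its dual lies between the root lattice and the weight lattice.
Let $\bfG_X$ be the complex semisimple group with this root system and this character lattice.
Recall that the \emph{superspecial} K3 surface is the supersingular one of Artin invariant $1$.

\begin{thm}[Theorem \ref{thm:chow}]
If $\tX$ is supersingular, then $\Aut^0(X)$ is isomorphic to a closed subscheme of $\Spec(\CH^*(\bfG_X) \otimes k)$.
If $\tX$ is superspecial, then there is an isomorphism of schemes
\[ \Aut^0(X) \cong \Spec (\CH^*(\bfG_X) \otimes k). \]
\end{thm}

These Chow rings are all known.
For example, the order $2^{21}$ is attained by a surface with one RDP of type $D_{20}$, and it is the dimension of the Chow ring modulo $2$ of the adjoint group of type $D_{20}$.
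The isomorphism does not describe the group law, and for $p=2,3$ we do not obtain a list of all possible group schemes.

The starting point is a local study of simultaneous resolutions, which gives the following result for arbitrary surfaces.

\begin{thm}[Theorem \ref{thm:general}]
Let $X$ be a proper surface with only RDPs, and $\bfG$ the adjoint group whose Dynkin diagram is that of the singularities of $X$.
Then $\Aut^0(X)/\Aut^0(\tX)$ is a finite scheme of length at most $\dim_k \CH^*(\bfG) \otimes k$.
\end{thm}

Vector fields on RDPs that do not lift to the resolution were studied by Wahl \cite{Wa} and Hirokado \cite{Hi}, and the resulting automorphisms of del Pezzo surfaces by Martin--Stadlmayr \cite{MS}.
The closest earlier work is that of Shepherd-Barron \cite{SB}.
He proved that Artin's resolution cover is a Weyl group cover, and he related coinvariant rings of such covers to the cohomology of flag varieties.
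The appearance of the flag variety below is thus due to him.
We cut out the automorphism group scheme inside the fiber of this cover, which leads from the flag variety to the group, and for K3 surfaces we determine the fiber by means of the formal Brauer group.
The use of discriminants follows Demazure \cite{Dem}, and the isotropy argument of Section \ref{sec:fields} comes from Ogus's theory of supersingular crystals \cite{Og}.

Section \ref{sec:local} contains the local results, and Section \ref{sec:K3} applies them to K3 surfaces.
Vector fields and orders are treated in Sections \ref{sec:fields} and \ref{sec:order}.
The examples in Section \ref{sec:examples} show that the bounds are sharp.

\medskip

The base field $k$ is algebraically closed of characteristic $p>0$, and $W$ is its ring of Witt vectors.
Actions of group schemes on surfaces are faithful.
The order $\card{G}$ of a finite group scheme $G$ is $\dim_k \cO(G)$.

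\section{Preliminaries}

\subsection{Rational double points and K3 surfaces} \label{subsec:K3}

Let $X$ be a surface with only RDPs, $f \colon \tX \to X$ its minimal resolution, and $E_1, \dots, E_N$ the exceptional curves.
Their classes $\alpha_i$ are the simple roots of a root system $\Phi$ in a negative definite lattice $Q$.
Let $P=Q^*$ be the weight lattice, with fundamental weights $\varpi_i$ given by $\varpi_i \cdot \alpha_j = -\delta_{ij}$.
Let $\Weyl$ be the Weyl group, with simple reflections $s_i$ and length function $\ell$.

Suppose $\tX$ is a K3 surface. Then $N \leq 21$.
We write $\NS = \Pic(\tX)$, and denote the natural map $\NS \to P$ by $\lambda \mapsto \bar\lambda$.
We use the following facts (\cite{Del}, \cite{Il}, \cite{Og}).
The crystalline cohomology $H = H^2_{\mathrm{crys}}(\tX/W)$ is a unimodular lattice of rank $22$, and $H/pH = \HdR^2(\tX)$.
The steps $\Fil^2 = H^0(\Omega^2)$ and $\Fil^1$ of the Hodge filtration have dimensions $1$ and $21$, and each is the orthogonal of the other.
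The Frobenius $\varphi$ multiplies the pairing by $p^2$ (semilinearly), and $\varphi(x) \in pH$ if $x$ reduces into $\Fil^1$.
The Chern class map $c \colon \NS \otimes W \to H$ preserves the pairings and reduces into $\Fil^1$.

The surface $\tX$ is \emph{supersingular} if its formal Brauer group is $\hat{\bG}_a$, or equivalently if all slopes of $H$ are $1$.
Then $\NS$ has rank $22$ by the Tate conjecture (\cite{MP}, \cite{KM}), we have $\NS \otimes \bZ_p = H^{\varphi=p}$, and the discriminant of $\NS$ is $-p^{2\sigma}$, where $\sigma$ is the Artin invariant \cite{Ar2}.

\subsection{Chow rings of semisimple groups}

For a lattice $Q \subset M \subset P$, let $\bfG_M$ be the complex semisimple group with root system $\Phi$ and character lattice $M$.
Its flag variety $\Fl$ depends only on $\Phi$, and $\CH^1(\Fl) = P$.
By Grothendieck \cite{Gr},
\begin{equation} \label{eq:grothendieck}
\CH^*(\bfG_M) = \CH^*(\Fl)/(M).
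\end{equation}
Put $\mathbf{C} = \CH^*(\bfG_Q) \otimes k$.
It is the tensor product of the corresponding rings for the irreducible components of $\Phi$.
By Kac \cite{Kac} (see also the table in \cite[Section 4]{PSZ}), each factor has the form $k[e_1, \dots, e_r]/(e_1^{p^{h_1}}, \dots, e_r^{p^{h_r}})$ with $e_i$ homogeneous.
We call $h_i$ the \emph{height} of $e_i$.
The factors different from $k$ are listed in Table \ref{table:chow}, where $v_p$ is the $p$-adic valuation.
The last column is explained in Section \ref{sec:fields}.

\begin{table}
\caption{Chow rings of adjoint groups modulo $p$} \label{table:chow}
\begin{tabular}{lllll}
\toprule
type & $p$ & degrees & heights & $\nu$ \\
\midrule
$A_n$ & $v_p(n+1)=1$ & $1$ & $1$ & $1/2$ \\
$A_n$ & $v_p(n+1)\geq 2$ & $1$ & $v_p(n+1)$ & $1$ \\
\midrule
$D_n$ & $2$ & each odd $d<n$, & $\floor{\log_2 \frac{2n-1}{d}}$ & $\floor{n/2}$ \\
 & & and $1$ again if $2 \mid n$ & $v_2(n)$ & \\
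$E_6$ & $2$ & $3$ & $1$ & $1$ \\
$E_7$ & $2$ & $1,3,5,9$ & $1,1,1,1$ & $7/2$ \\
$E_8$ & $2$ & $3,5,9,15$ & $3,2,1,1$ & $4$ \\
\midrule
$E_6$ & $3$ & $1,4$ & $2,1$ & $3/2$ \\
$E_7$ & $3$ & $4$ & $1$ & $1$ \\
$E_8$ & $3$ & $4,10$ & $1,1$ & $2$ \\
\midrule
$E_8$ & $5$ & $6$ & $1$ & $1$ \\
\bottomrule
\end{tabular}
\end{table}

In the first line for $D_n$, the height in degree $d$ is the number of integers less than $n$ of the form $2^j d$.
Hence the heights in that line add up to $n-1$, and the one for $d=1$ is at least $v_2(n)$.

\subsection{Demazure operators} \label{subsec:demazure}

Let $\Weyl$ act on a domain $B$, and let $x_1, \dots, x_N \in B$ be nonzero elements with $s_i \equiv \id \pmod{x_i}$.
Put $\Delta_i = x_i^{-1}(1-s_i) \colon B \to B$.
Fix a reduced expression $w = s_{i_1} \cdots s_{i_l}$ of each $w \in \Weyl$, and put $\Delta_w = \Delta_{i_1} \cdots \Delta_{i_l}$.

Expanding, we get $\Delta_w = \sum_{t \in \Weyl} d_{w,t}\, t$.
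Here $d_{w,t}$ is a universal Laurent polynomial in the $\Weyl$-translates of the $x_i$, homogeneous of degree $-\ell(w)$.
It vanishes unless $t=w$ or $\ell(t)<\ell(w)$, and
\begin{equation} \label{eq:diagonal}
d_{w,w} = \pm \prod_{j=1}^{l} (s_{i_1} \cdots s_{i_{j-1}} x_{i_j})^{-1}.
\end{equation}
Inverting this triangular system and using $t(bb') = t(b)t(b')$, we obtain a Leibniz rule
\begin{equation} \label{eq:leibniz}
\Delta_w(bb') = \sum_{u,v \in \Weyl} q_w^{u,v} \Delta_u(b) \Delta_v(b'),
\end{equation}
where $q_w^{u,v}$ is a universal Laurent polynomial of the same kind, of degree $\ell(u)+\ell(v)-\ell(w)$.
We use two known cases.

\begin{enumerate}
\item[(D1)] (\cite{Dem}, \cite{KK}.)
Let $B = \mathrm{Sym}(Q)$ and $x_i = \alpha_i$.
Then the $q_w^{u,v}$ lie in $B$.
Those of degree $0$ are the structure constants of $\CH^*(\Fl)$ in a basis $(\zeta_w)$ with $\deg \zeta_w = \ell(w)$ and $\zeta_{s_i} = \varpi_i$.
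\item[(D2)] (\cite{CPZ}, \cite{CZZ}.)
Let $\bL$ be the Lazard ring, graded in degrees $\leq 0$.
For a lattice $M$ let $\bL[[M]]$ be the formal group algebra.
It is topologically generated by elements $x_\lambda$ ($\lambda \in M$) that add according to the universal formal group law, and has an augmentation $\eps$ with $\eps(x_\lambda)=0$.
Let $B = \bL[[Q]]$ and $x_i = x_{\alpha_i}$.
Then the $q_w^{u,v}$ lie in $B$, and the $\eps(q_w^{u,v})$ are the structure constants of the algebraic cobordism ring $\Omega^*(\Fl)$ in an $\bL$-basis $(\zeta_w)$ with $\deg \zeta_w = \ell(w)$.
For $\lambda \in P$ we have $c_1(\lambda) = \sum_w \eps\Delta_w(x_\lambda)\zeta_w$, computed in $\bL[[P]]$.
Modulo $\bL^{<0}$ this gives (D1).
\end{enumerate}

\section{Simultaneous resolutions of RDPs} \label{sec:local}

In this section $X$ is any surface with only RDPs.
Let $\cV \to \Spec A_0$ be the henselian miniversal deformation of the set of singular points of $X$.
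The ring $A_0$ is regular, and the generic fiber is smooth.

\subsection{The action of the Weyl group}

We recall the results of Artin \cite{Ar1}.
For a flat family of surfaces with RDPs, the functor of simultaneous minimal resolutions is an algebraic space $\Res$.
It has one point over each geometric point of the base, and depends only on a neighborhood of the singularities.
Let $B_0$ be the henselian local ring of $\Res(\cV/A_0)$ at its closed point.
Then $B_0$ is regular and finite flat over $A_0$, and the universal resolution $\cY \to \cV_{B_0}$ is a versal deformation of its closed fiber.
By Shepherd-Barron \cite{SB}, the degree of $B_0$ over $A_0$ is $\card{\Weyl}$.
We put
\[ F = \Res(X/k) = \Spec B_0/\fm_{A_0}B_0. \]

A deformation of $A_1$ can be written, in any characteristic, as
\begin{equation} \label{eq:A1}
uv = z^2 - \sigma_1 z + \sigma_2 = (z-a)(z-b).
\end{equation}
In this case the local ring of $\Res$ is obtained by adjoining the root $a$, and the resolution is the blow-up of $(u,z-a)$.
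The exceptional curve extends exactly over the subscheme $a=b$.

Since $\cV$ is henselian, the degrees on the $E_i$ identify $\Pic(\cY)$ with $P$.
Let $\cL_\lambda$ be the line bundle corresponding to $\lambda$.
We need the Weyl group action of \cite{SB} in the following form.

\begin{lem} \label{lem:action}
The extension $B_0/A_0$ is generically Galois with group $\Weyl$.
There are $y_1, \dots, y_N \in B_0$, forming part of a regular system of parameters, with the following properties.
\begin{enumerate}
\item $E_i$ extends exactly over the subscheme $y_i=0$, and $s_i \equiv \id \pmod{y_i}$.
\item The birational map between $\cY$ and $s_i^*\cY$ over $\cV_{B_0}$ is an isomorphism outside the family of curves extending $E_i$. It identifies $s_i^*\cL_\lambda$ with $\cL_{s_i\lambda}$.
\end{enumerate}
\end{lem}

\begin{proof}
Contract only $E_i$ in $\cY$. Near the resulting point the family has the form \eqref{eq:A1} with $a,b \in B_0$.
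Put $y_i = a-b$.
The $y_i$ are independent modulo $\fm_{B_0}^2$ by versality, since on the closed fiber $H^1(T) \to \bigoplus_i H^1(E_i, \cO(E_i))$ is surjective.

Exchanging $a$ and $b$ gives a second simultaneous resolution of $\cV_{B_0}$.
It is $s_i^*\cY$ for a unique $A_0$-endomorphism $s_i$ of $B_0$, which is an automorphism as $B_0$ is a normal domain finite over $A_0$.
The two resolutions coincide over $y_i=0$, so $s_i \equiv \id \pmod{y_i}$.
On the closed fiber, a line bundle and its transform agree outside $E_i$, and by the local model their degrees on $E_i$ are opposite.
So the transformation is the reflection in $\alpha_i$.

The smooth locus of $\cV_{B_0} \to \Spec B_0$ has complement of codimension $\geq 2$ in the regular scheme $\cY$, so its Picard group is $P$.
Hence $\Aut(B_0/A_0)$ acts on $P$, and the image contains $\Weyl$.
Since the degree is $\card{\Weyl}$, we conclude $\Aut(B_0/A_0) = \Weyl$.
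\end{proof}

\subsection{The discriminant}

\begin{prop} \label{prop:discriminant}
For a root $\beta = w\alpha_i$, the ideal generated by $y_\beta = w(y_i)$ depends only on $\pm\beta$.
If $(b_j)$ is an $A_0$-basis of $B_0$, then up to a unit
\[ \det (w(b_j))_{w,j} = \prod_{\beta>0} y_\beta^{\card{\Weyl}/2}. \]
\end{prop}

\begin{proof}
Let $\fq$ be a prime of $B_0$.
The exceptional curves in the geometric fiber of $\cY$ over $\fq$ specialize to effective cycles of self-intersection $-2$, that is, to positive roots.
Let $\Phi_\fq \subset \Phi$ be the root system they generate.
A simple root is not a sum of several positive roots, so $\alpha_i \in \Phi_\fq$ if and only if $y_i \in \fq$.

We have $\Phi_{s_i\fq} = s_i\Phi_\fq$.
If $y_i \notin \fq$, this follows from Lemma \ref{lem:action}(2).
If $y_i \in \fq$, both sides equal $\Phi_\fq$.
Therefore $w\alpha_i \in \Phi_\fq$ if and only if $w(y_i) \in \fq$, which proves the first assertion.

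Two non-proportional roots are, up to signs, simultaneously conjugate to two simple roots, since $\Phi$ is simply laced.
The corresponding elements $y_\beta$ therefore generate an ideal of height $2$.
So if $\fq$ has height $1$, then either $\Phi_\fq = \emptyset$, or $\Phi_\fq = \{\pm\beta\}$ and $\fq = (y_\beta)$.

The square of the determinant is the discriminant of $B_0/A_0$, and we compute its valuation at such a $\fq$.
In the first case the fiber of $\cV$ over $\mathfrak p = \fq \cap A_0$ is smooth, so $B_0/A_0$ is \'etale over $\mathfrak p$ and the valuation is $0$.
In the second case the geometric fiber has a single singularity, of type $A_1$.
Let $A'$ be a complete discrete valuation ring with algebraically closed residue field, faithfully flat over $(A_0)_{\mathfrak p}$.
Each local factor of $B_0 \otimes A'$ is the local ring of $\Res(\cV_{A'}/A')$ at its unique closed point, hence is $A'[a]/(a^2-\sigma_1 a+\sigma_2)$.
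There are $\card{\Weyl}/2$ factors, each of discriminant $(a-b)^2$.
In a factor above $\fq$, both $a-b$ and $y_\beta$ define the locus where the exceptional curve extends.
So the valuation is $\card{\Weyl}$.
\end{proof}

\begin{cor} \label{cor:basis}
Let $A_0 \to A$ be a local homomorphism to a local ring with residue field $k$.
Assume that $B = B_0 \otimes_{A_0} A$ is a domain in which the $y_i$ are nonzero.
Let $x_i$ be any generator of $y_iB$, and $\eps \colon B \to k$ the residue map.
Then the $q_w^{u,v}$ lie in $B$, and $\cO(F) = B/\fm_A B$ has a basis $(z_w)_{w \in \Weyl}$ such that
\[ b \equiv \sum_w \eps\Delta_w(b) z_w \quad (b \in B), \qquad z_u z_v = \sum_w \eps(q_w^{u,v}) z_w. \]
\end{cor}

\begin{proof}
By \eqref{eq:diagonal}, $d_{w,w}^{-1}$ is up to a unit the product of the $y_\beta$ with $\beta>0$ and $w^{-1}\beta<0$.
Each positive root satisfies this for half of the elements $w$.
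Hence $\det(\Delta_w(b_j))$ is a unit by Proposition \ref{prop:discriminant}, and the $\Delta_w$ form a $B$-basis of $\End_A(B)$.
The maps $(b,b') \mapsto \Delta_u(b)\Delta_v(b')$ then form a $B$-basis of the $A$-bilinear maps $B \times B \to B$, so $q_w^{u,v} \in B$.
The $\eps\Delta_w$ form a basis of the dual of $\cO(F)$.
Take the dual basis and apply \eqref{eq:leibniz}.
\end{proof}

Since $\Delta_i(bb') = \Delta_i(b)b' + s_i(b)\Delta_i(b')$, the map $\eps\Delta_i$ is a nonzero tangent vector of $F$.
Changing $x_i$ multiplies it by a nonzero scalar.

\begin{lem} \label{lem:tangent}
The resolution of $X \times \Spec k[t]/(t^2)$ defined by $\eps\Delta_i$ is isomorphic to the trivial resolution outside $E_i$.
\end{lem}

\begin{proof}
Identify $B' = B_0[t]/(t^2+y_it)$ with $B_0 \times_{B_0/(y_i)} B_0$ by $t \mapsto (0,-y_i)$.
The homomorphism $b \mapsto b + \Delta_i(b)t$ becomes $(\id,s_i)$, and the inclusion $B_0 \to B'$ becomes $(\id,\id)$.
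By Lemma \ref{lem:action}(2) the two pullbacks of $\cY$ are isomorphic over each branch, outside the curves extending $E_i$.
Isomorphisms over $\cV$ are unique, so they agree over $y_i=0$, and they glue by flatness.
Now reduce modulo $\fm_{B_0}$.
\end{proof}

\subsection{Automorphisms that do not lift}

Let $F_0 \subset F$ be the closed subscheme $y_1 = \dots = y_N = 0$.
It is the product of the corresponding schemes for the singular points of $X$.

\begin{prop} \label{prop:F0}
The length of $F_0$ is at most $\dim \mathbf{C}$.
\end{prop}

\begin{proof}
Apply Corollary \ref{cor:basis} with $A=A_0$ and $x_i=y_i$.
Let $\fa = (y_1, \dots, y_N)$.
The group $\Weyl$ preserves $\fa$ and acts trivially on the domain $B_0/\fa$.
Write $s_i(y_j) = y_j - c_{ij}y_i$. We compute $c_{ij}$ modulo $\fa$.

The involution $s_i$ acts on $(y_i)/(y_i^2)$ by $\pm 1$.
If $p \neq 2$ the sign is $-1$, as otherwise $s_i$ would be trivial.
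So $c_{ii} \equiv 2$ in all cases.
If $\alpha_i \cdot \alpha_j = 0$, then $s_i(y_j)$ is a unit multiple of $y_j$, so $c_{ij} \equiv 0$.
If $\alpha_i \cdot \alpha_j = 1$, then $s_i(y_j)$ is a unit multiple of $s_j(y_i)$, so $c_{ij}c_{ji} \equiv 1$.
The Dynkin diagram has no cycles, so after multiplying the $y_i$ by units we may assume that $(c_{ij})$ is congruent to the Cartan matrix.

Then $\mathrm{gr}_\fa B_0 = (B_0/\fa) \otimes \mathrm{Sym}(Q)$, and the initial form of $w(y_i)$ is the root $w\alpha_i$, which is nonzero in $Q \otimes k$.
The $\fa$-adic order is a valuation.
Hence $q_w^{u,v}$ has order at least $\ell(u)+\ell(v)-\ell(w)$, and if this number is $0$ then $q_w^{u,v}$ is congruent to the integer in (D1).
So the spans of $\{z_w \mid \ell(w) \geq d\}$ form a multiplicative filtration of $\cO(F)$ with associated graded ring $\CH^*(\Fl) \otimes k$.
The class of $y_j$ in degree $1$ is $\sum_i \eps(c_{ij})\varpi_i = \alpha_j$.
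Thus the associated graded ring of $\cO(F_0)$ is a quotient of $\mathbf{C}$, by \eqref{eq:grothendieck}.
\end{proof}

\begin{thm} \label{thm:general}
If $X$ is proper, then $\Aut^0(X)/\Aut^0(\tX)$ is a closed subscheme of $F_0$.
In particular its length is at most $\dim \mathbf{C}$.
\end{thm}

\begin{proof}
By Blanchard's lemma \cite[Proposition 4.2.1]{BSU}, $\Aut^0(\tX)$ is a subgroup scheme of $\Aut^0(X)$.
The latter acts on $F$.
The stabilizer of the closed point consists of the automorphisms that lift to $\tX$.
It contains all $k$-points, so it is connected and equals $\Aut^0(\tX)$.
Thus the quotient is the orbit of the closed point.
The universal resolution over the orbit becomes a constant family after the faithfully flat pullback to $\Aut^0(X)$.
All $E_i$ extend to a constant family, so the $y_i$ vanish on the orbit.
\end{proof}

\section{Automorphism group schemes of RDP K3 surfaces} \label{sec:K3}

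From now on $X$ is an RDP K3 surface with smooth locus $U$.
We put $G = \Aut^0(X)$ and $\fg = H^0(X,T_X)$.
By Theorem \ref{thm:general} and \cite{RS76}, $G$ is infinitesimal.
We may assume $N>0$.
Fix a nonzero $2$-form $\omega$ on $\tX$ and use it to identify $T_{\tX}$ with $\Omega^1_{\tX}$.

\subsection{Deformations}

Let $S \cong k[[t_1, \dots, t_{20}]]$ be the universal deformation ring of $\tX$ over $k$, and let $\cX$ be a miniversal formal deformation of $X$ over a complete local $k$-algebra $A$.
Choose $A_0 \to A$ inducing the deformation of the singularities, and put $B = B_0 \otimes_{A_0} A$.
For an Artinian local $k$-algebra $C$, a homomorphism $B \to C$ amounts to a homomorphism $A \to C$ together with a simultaneous resolution $\tilde\cX_C \to \cX_C$.
Remembering only $\tilde\cX_C$ defines $S \to B$.

\begin{lem} \label{lem:deformation}
We have $\cO(G) \cong \cO(F)/\fm_S\cO(F)$.
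The ring $B$ is formally smooth over $S$, and $A$ and $B$ are regular of dimension $20 + \dim \fg$.
\end{lem}

\begin{proof}
A $C$-point of $F$ on which $\fm_S$ vanishes is a resolution of $X_C$ whose source is isomorphic to $\tX_C$ as a deformation.
The isomorphism is unique, since $H^0(T_{\tX})=0$.
As $R^1f_*\cO_{\tX}=0$, the resolution map identifies $\cO_{X_C}$ with $f_*\cO_{\tX_C}$.
It is therefore $g \circ f_C$ for a unique $g \in G(C)$.
This proves the first assertion.

Given $B \to C$ and a lifting of $\tilde\cX_C$ to a small extension $C'$, the direct image of the structure sheaf is a flat lifting of $\cX_C$, again because $R^1f_*\cO_{\tX}=0$.
By versality it is induced by a lifting $A \to C'$.
Hence $S \to B$ is formally smooth.
By miniversality a tangent vector of its closed fiber vanishes on $\fm_A$, so the tangent space of that fiber is $\fg$.
Finally $A$ is regular because $B$ is finite and faithfully flat over it.
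\end{proof}

\subsection{The formal Brauer group}

The formal Brauer group $\mathfrak B$ of $\cX$ is given by $\mathfrak B(C) = H^2(X, 1+\fm_C\cO_{\cX_C})$ for Artinian local $A$-algebras $C$.
It is a one-dimensional formal Lie group over $A$ \cite{AM}, and its closed fiber is the formal Brauer group of $\tX$.
Choose a coordinate. This gives a homomorphism $\bL \to A$ and identifies $\mathfrak B(B)$ with $\fm_B$.

\begin{prop} \label{prop:obstruction}
There is a homomorphism $\NS \to \mathfrak B(B)$, $\lambda \mapsto x_\lambda$, such that
\begin{enumerate}
\item $\lambda$ extends to $\tilde\cX_C$ if and only if $x_\lambda$ vanishes in $C$;
\item $s_i(x_\lambda) = x_{s_i\lambda}$;
\item $x_{\alpha_i}$ is a nonzero generator of $y_iB$.
\end{enumerate}
\end{prop}

\begin{proof}
This is the obstruction to extending a line bundle. We construct it in a way that makes (2) visible.
Let $C$ be an Artinian quotient of $B$, let $\cK = 1+\fm_C\cO_{\cX_C}$, and let $U_x$ be the punctured spectrum of $\hat\cO_{X,x}$ for each singular point $x$.
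The sheaf $\cK$ is a successive extension of copies of $\cO_X$, and $H^2(U,\cO)=0$ since $U$ is not proper.
So local cohomology gives an exact sequence
\[ H^1(U,\cK) \to \bigoplus_x H^1(U_x,\cK) \to \mathfrak B(C) \to 0, \]
and $\lambda|_U$ extends to a line bundle $\cM$ on $\cX_C|_U$.
By normality every unit on $U_x$ lifts to the deformation.
Hence $H^1(U_x,\cK)$ is the group of line bundles on the deformation of $U_x$ that are trivial on $U_x$.
Let $x_\lambda$ be the image of $(\cL_{\bar\lambda} \otimes \cM^{-1})_x$ in $\mathfrak B(C)$.
It is independent of $\cM$, additive in $\lambda$, and compatible with change of $C$.

It vanishes if and only if $\cM$ can be chosen to glue with $\cL_{\bar\lambda}$, which is the only extension of $\lambda$ near the exceptional curves. This gives (1).
The construction uses only $\cX$ and the restrictions of $\cL_{\bar\lambda}$ to the punctured neighborhoods, and $\lambda$ and $s_i\lambda$ agree on $U$.
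So (2) follows from Lemma \ref{lem:action}(2).
Since $H^1(\tX,\cO(E_i))=0$, the curve $E_i$ extends if and only if its line bundle does.
By \cite{Del} this line bundle does not extend over all of $S$. Since $B$ is faithfully flat over $S$, we get (3).
\end{proof}

We define the operators $\Delta_w$ on $B$ using $x_i = x_{\alpha_i}$.

\begin{prop} \label{prop:cobordism}
Let $\bL \to k$ be given by the formal Brauer group of $\tX$.
There is an isomorphism $\cO(F) \cong \Omega^*(\Fl) \otimes_{\bL} k$ sending $z_w$ to $\zeta_w$ and $x_\lambda$ to $c_1(\bar\lambda)$.
\end{prop}

\begin{proof}
Proposition \ref{prop:obstruction} gives a $\Weyl$-equivariant homomorphism $\bL[[\NS]] \to B$.
The $x_\beta$ for $\beta \in \Phi$ have nonzero images in the domain $B$.
So this homomorphism commutes with the $\Delta_w$, and it maps $q_w^{u,v} \in \bL[[Q]]$ to $q_w^{u,v} \in B$.
By Corollary \ref{cor:basis} and (D2), the two rings have the same structure constants.
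The homomorphism $\bL[[\NS]] \to \bL[[P]]$ also commutes with the $\Delta_w$.
Hence the coefficients $\eps\Delta_w(x_\lambda)$ of $x_\lambda$ are those of $c_1(\bar\lambda)$.
\end{proof}

\begin{thm} \label{thm:chow}
Let $M$ be the image of $\NS \to P$, and $\bfG_X = \bfG_M$.
If $\tX$ is supersingular, then $\cO(G)$ is a quotient of $\CH^*(\bfG_X) \otimes k$.
If $\tX$ is superspecial, then $\cO(G) \cong \CH^*(\bfG_X) \otimes k$.
\end{thm}

\begin{proof}
Choose the coordinate so that the group law is additive modulo $\fm_A$.
Then $\cO(F) \cong \CH^*(\Fl) \otimes k$ by Proposition \ref{prop:cobordism}, and by \eqref{eq:grothendieck}
\[ \cO(F)/(x_\lambda)_{\lambda \in \NS} \cong \CH^*(\bfG_X) \otimes k. \]
The locus in $\mathrm{Spf}\, S$ where $\lambda$ extends is defined by one equation $g_\lambda \in \fm_S$, whose linear part is $c_1(\lambda) \in H^1(\Omega^1) \cong \fm_S/\fm_S^2$ \cite{Del}.
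We have $g_\lambda B = x_\lambda B$, so the first assertion follows from Lemma \ref{lem:deformation}.

If $\sigma=1$, then $\NS \otimes W$ has colength $1$ in $H$.
Its image in $H/pH$ has dimension $21$ and so equals $\Fil^1$.
Thus the Chern classes span $H^1(\Omega^1)$, and the $g_\lambda$ generate $\fm_S$.
\end{proof}

\begin{rem}
For rank at most $21$, the largest height in Table \ref{table:chow} is $5$ if $p=2$, is $2$ if $p=3$, and is $1$ if $5 \leq p \leq 19$.
For supersingular surfaces this explains the largest orders $32$, $9$, and $p$ of $\mu_{p^e}$-actions found in \cite{Mat1}.
\end{rem}

\subsection{Linear equations}

We return to arbitrary $\tX$.
Let $Z \subset Q \otimes k$ be the radical of the intersection form. It is dual to $\mathbf{C}^1 = (P/Q) \otimes k$.
Let
\[ K = \ker (c_1 \colon Q \otimes k \to H^1(\tX,\Omega^1)). \]
Then $K \subset Z$. Let $K^\perp \subset \mathbf{C}^1$ be its annihilator.

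\begin{prop} \label{prop:linear}
The ring $\cO(G)$ has a finite multiplicative filtration whose associated graded ring is a quotient of $\mathbf{C}/(K^\perp)$.
\end{prop}

\begin{proof}
Let $\theta_i \in H^1(T_{\tX})$ be the Kodaira--Spencer class of $\eps\Delta_i$.
We claim that $\theta_i = \gamma_i\, c_1(E_i)$, where $\gamma_i \in k^*$ depends only on the irreducible component of $\Phi$ containing $\alpha_i$.

By Lemma \ref{lem:tangent}, $\theta_i$ comes from a class in $H^1_{E_i}(T_{\tX})$.
That class is nonzero, for otherwise the trivialization would extend over $E_i$ and $\eps\Delta_i$ would be zero.
We have $T_{\tX}|_{E_i} \cong \cO(2) \oplus \cO(-2)$.
So $H^0(T_{\tX}(nE_i)|_{E_i})$ is one-dimensional for $n=1$ and zero for $n \geq 2$, and $\dim H^1_{E_i}(T_{\tX}) \leq 1$.
This space is therefore spanned by the polar part of $d\log$ of a local equation of $E_i$, and $\theta_i = \gamma_i\, c_1(E_i)$ for some $\gamma_i \neq 0$.
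On a first order deformation with class $\theta$, the obstruction $x_\lambda$ takes the value $\kappa\, \theta \cdot c_1(\lambda)$ for a fixed $\kappa \in k^*$.
If $\alpha_i \cdot \alpha_j = 1$, then $\eps\Delta_i(x_{\alpha_j}) = -1$, so $\gamma_i = -1/\kappa$.
This proves the claim.

By Proposition \ref{prop:cobordism}, the filtration of $\cO(F)$ by $\ell(w)$ has associated graded ring $\CH^*(\Fl) \otimes k$.
The class of $g \in \fm_S$ in degree $1$ is $\sum_i \theta_i(g)\varpi_i$.
These classes fill the annihilator in $P \otimes k$ of $\{\sum a_i\alpha_i \mid \sum a_i\theta_i = 0\}$.
By the claim, this subspace of $Q \otimes k$ becomes $K$ after scaling each irreducible component.
Such a scaling induces a graded automorphism of $\CH^*(\Fl) \otimes k$.
The annihilator of $K$ contains the roots, so we conclude by Lemma \ref{lem:deformation} and \eqref{eq:grothendieck}.
\end{proof}

\section{Vector fields on RDP K3 surfaces} \label{sec:fields}

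For $D \in \fg$ define $\chi(D) \in k$ by $L_D\omega = \chi(D)\omega$, and let $\fg_0 = \ker\chi$ be the space of \emph{symplectic} vector fields.
The map $D \mapsto i_D\omega$ identifies $\fg$ with $H^0(U,\Omega^1)$, and $\fg_0$ with the space of closed forms.

Define a symmetric bilinear form on $Z$ by $b(u,v) = (\tilde u \cdot \tilde v)/p \bmod p$, where $\tilde u, \tilde v \in Q \otimes W$ are lifts.
The space $Z$ is the orthogonal sum of the spaces $Z(R)$ attached to the irreducible components $R$ of $\Phi$.
If the $p$-part of the discriminant group of $R$ is killed by $p$, then $b$ is the discriminant pairing on $Z(R)$, and it is nondegenerate.
We will use the following fact.
\begin{equation} \label{eq:isotropic}
\parbox{0.84\textwidth}{In an orthogonal sum $V \oplus V'$ with $V$ nondegenerate, a totally isotropic subspace has dimension at most $\frac12\dim V + \dim V'$.}
\end{equation}

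\begin{lem} \label{lem:isotropic}
Let $K_0$ be the kernel of $Q \otimes k \to \HdR^2(\tX)$.
Then $K_0$ has codimension at most $1$ in $K$, and it is totally isotropic for $b$.
\end{lem}

\begin{proof}
The image of $K$ lies in the line $\Fil^2$.
If $u,v \in K_0$, then $c(\tilde u), c(\tilde v) \in pH$, so $\tilde u \cdot \tilde v \in p^2W$.
\end{proof}

Let $r'$ be the number of generators of $\mathbf{C}$ of degree greater than $1$.

\begin{thm} \label{thm:dimension}
We have $\dim \fg_0 \leq N/(2p-2)$ and
\[ \dim \fg \leq r' + \dim K \leq 1 + \frac{N}{2p-2}. \]
In particular $\dim \fg \leq 1 + \floor{10/(p-1)}$. If $p \geq 23$, then $\fg=0$.
\end{thm}

\begin{proof}
By Proposition \ref{prop:linear}, $\cO(G)$ is generated by $r' + \dim K$ elements, so $\dim\fg \leq r' + \dim K$.
If $p \geq 23$, then $\mathbf{C}=k$.

For a component $R$, let $\nu(R)$ be the number of its generators of degree greater than $1$, plus $\frac12 \dim Z(R)$ in the nondegenerate case above, and plus $\dim Z(R)$ otherwise.
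This is the last column of Table \ref{table:chow}, and in each line $\nu(R) \leq \operatorname{rank}(R)/(2p-2)$.
By Lemma \ref{lem:isotropic} and \eqref{eq:isotropic},
\[ r' + \dim K_0 \leq \sum_R \nu(R) \leq \frac{N}{2p-2}. \]
This gives the bound on $r'+\dim K$. It remains to show $\dim \fg_0 \leq r' + \dim K_0$.

By the residue sequence and $H^0(\Omega^1_{\tX})=0$, each $u = \sum a_i\alpha_i \in K$ corresponds to a unique form $\eta$ with logarithmic poles and residues $a_i$ along the $E_i$.
This embeds $K$ into $\fg$.
If $f_i$ are local equations of the $E_i$, the regular forms $\eta - \sum a_i\, d\log f_i$ make up a \v{C}ech cochain, which shows that the de Rham class of $u$ is $\pm d\eta \in \Fil^2$.
Hence $K \cap \fg_0 = K_0$.
As $K$ has codimension at most $r'$ in $\fg$, we are done.
\end{proof}

\begin{thm} \label{thm:structure}
For $D,D' \in \fg$ we have $[D,D'] = \chi(D')D - \chi(D)D'$.
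The group scheme $G$ is solvable, and its Frobenius kernel $G_1$ satisfies the following.
\begin{enumerate}
\item If $\chi \neq 0$, then $G_1 \cong \alpha_p^r \rtimes \mu_p$ with $r = \dim\fg_0$.
\item If $\chi = 0$ and $r = \dim\fg \geq 2$, then either $G_1 \cong \alpha_p^r$, or $T_X \cong \cO_X^2$, $r=2$, and $p \leq 3$.
\end{enumerate}
\end{thm}

\begin{proof}
The function $\omega(D,D')$ is regular on $U$, hence constant.
By Cartan's formulas,
\[ i_{[D,D']}\omega = L_D i_{D'}\omega - i_{D'}L_D\omega = \chi(D')\, i_D\omega - \chi(D)\, i_{D'}\omega. \]
Up to sign $\chi$ is the differential of the character $G \to \bG_m$ given by the action on $k\omega$.
The kernel of this character on $G_1$ has abelian Lie algebra, so it is commutative, and $G_1$ is solvable.
The successive quotients of the Frobenius kernels of $G$ embed into Frobenius twists of $G_1$, so $G$ is solvable.

(1) If $r=0$, the character identifies $G_1$ with $\mu_p$.
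If $r>0$, then $\fg$ is the Lie algebra of $\alpha_p^r \rtimes \mu_p$. Its center is trivial, so it has only one $p$-map.

(2) First suppose that $\omega(D,D')=0$ for all $D,D'$.
Then $\fg = VD$ for one $D$ and a finite-dimensional subspace $V \subset k(X)$ containing $1$.
Since $\fg$ is abelian, $D(V)=0$.
Write $D^p = \phi D$. Then $(gD)^p = g^p\phi D$ for $g \in V$.
If $\phi \neq 0$, iteration shows that every $g^{p^n}$ is a ratio of two elements of $V$.
This is impossible for nonconstant $g$, since such ratios have polar divisors of bounded degree.
So the $p$-map is zero and $G_1 \cong \alpha_p^r$.

Otherwise two vector fields trivialize $T_X$, and $r=2$.
Then $p \leq 5$ by Theorem \ref{thm:dimension}. Suppose $p=5$.
Let $J_x \subset \cO_{X,x}$ be the Jacobian ideal at a singular point $x$, and $\tau_x$ its colength.
By Lemma \ref{lem:deformation} we have $\dim \Ext^1(\Omega^1_X,\cO_X) = 22$.
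The exact sequence
\[ 0 = H^1(T_X) \to \Ext^1(\Omega^1_X,\cO_X) \to \bigoplus_x \cO_{X,x}/J_x \to H^2(T_X) = k^2 \]
gives $22 \leq \sum \tau_x \leq 24$.

On the other hand, $0 \to T_{X,x} \to \cO_{X,x}^3 \to J_x \to 0$ is a free resolution.
By the Hilbert--Burch theorem, $J_x$ is generated by the $2 \times 2$ minors of the first map.
Since $x$ is a double point and $p$ is odd, $J_x \not\subset \fm_x^2$, so some entry of that map is a unit.
Thus there are a derivation $\partial$ and an element $z$ of $\cO_{X,x}$ with $\partial(z)=1$.
Derivations preserve the Fitting ideal $J_x$, so $\partial$ and $z$ act on $\cO_{X,x}/J_x$ with commutator $1$.
Taking traces gives $5 \mid \tau_x$ for every $x$, a contradiction.
\end{proof}

\section{Possible orders of infinitesimal group schemes} \label{sec:order}

\begin{thm} \label{thm:classification}
Let $5 \leq p \leq 19$ and $r = \floor{10/(p-1)}$.
An infinitesimal group scheme acts on some RDP K3 surface if and only if it is a subgroup scheme of $\alpha_p^r \rtimes \mu_p$.
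\end{thm}

\begin{proof}
By Theorem \ref{thm:general}, $G$ is a closed subscheme of $F_0$.
By Proposition \ref{prop:F0} and Table \ref{table:chow}, the factor of $F_0$ at each singular point has length at most $p$, because $N+1<p^2$.
Hence the $p$-th power map kills the maximal ideal of $\cO(G)$, that is, $G=G_1$.
If $\dim\fg \leq 1$, then $G$ is trivial, $\alpha_p$, or $\mu_p$, and $\alpha_p$ is symplectic as it has no nontrivial character.
Together with Theorems \ref{thm:dimension} and \ref{thm:structure}, this shows $G \subset \alpha_p^r \rtimes \mu_p$.
By Proposition \ref{prop:examples} below, there is a surface with $\card{G} = p^{r+1}$.
\end{proof}

\begin{cor} \label{cor:tame}
Every finite group scheme acting on an RDP K3 surface in characteristic $p$ is linearly reductive if and only if $p \geq 13$.
\end{cor}

\begin{proof}
If $p \geq 13$, the identity component is contained in $\mu_p$.
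The group of components acts on $\tX$, so it has order prime to $p$ by \cite[Theorem 2.1]{DKe}.
If $p \leq 11$, the surfaces of Proposition \ref{prop:examples} have $\dim\fg \geq 2$ and, by Theorem \ref{thm:dimension}, $\chi \neq 0$.
So they admit an $\alpha_p$-action by Theorem \ref{thm:structure}.
\end{proof}

In characteristic $2$ we need one more restriction on $K$.

\begin{lem} \label{lem:D8}
Let $p=2$, and let $R$ be a component of $\Phi$ of type $D_n$ with $n=8$ or $n=16$.
Then the plane $Z(R)$ is not contained in $K$.
\end{lem}

\begin{proof}
Suppose it is.
Since $b$ is nondegenerate on $Z(R)$, Lemma \ref{lem:isotropic} shows that $K_0 \cap Z(R)$ is a line.
So the saturation $H' \subset H$ of $c(D_n \otimes W)$ is strictly larger than $c(D_n \otimes W)$.
As $D_n$ has discriminant $4$, the lattice $H'$ is unimodular.
We get an orthogonal decomposition $H = H' \oplus H''$ stable under $\varphi$.

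Since $Z(R) \not\subset K_0$, we have $\Fil^2 \subset H'/2H'$, and therefore $H''/2H'' \subset \Fil^1$.
Thus $\varphi/2$ is a semilinear isometry of the unimodular lattice $H''$.
It is bijective, so its fixed vectors form a unimodular $\bZ_2$-lattice spanning $H''$.
In particular all slopes of $H$ are $1$, and $\tX$ is supersingular.

Let $\Lambda$ be the orthogonal complement of $D_n$ in $\NS$.
By Section \ref{subsec:K3}, $\Lambda \otimes \bZ_2 = (H'')^{\varphi=2}$ is unimodular.
At odd primes $\Lambda$ is unimodular because $\NS$ and $D_n$ are.
So $\Lambda$ is even and unimodular of signature $(1,21-n)$.
This forces $n \equiv 4 \pmod 8$, a contradiction.
\end{proof}

\begin{thm} \label{thm:order}
The order of $G$ is at most the value in Table \ref{table:max}.
\end{thm}

For $p \geq 5$ this is contained in Theorems \ref{thm:dimension} and \ref{thm:classification}.
For $p=2,3$ we use the following estimate.
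Take the basis of $Z$ dual to the generators of $\mathbf{C}$ of degree $1$.
For $j \geq 0$, let $Z_j = \bigoplus_R Z_j(R)$ be spanned by the basis vectors whose generators have height greater than $j$.
Let $h' = \sum_R h'(R)$ be the sum of the heights of the generators of degree greater than $1$. Then
\begin{equation} \label{eq:order}
\log_p \card{G} \leq h' + \sum_{j \geq 0} \dim (K \cap Z_j).
\end{equation}
Indeed, the spectrum of the subalgebra of $\mathbf{C}$ generated in degree $1$ is a subgroup scheme $\Gamma = \prod \alpha_{p^{h_i}}$ of the vector group $Z$.
We have $\dim \mathbf{C}/(K^\perp) = p^{h'}\card{\Gamma \cap K}$.
The $j$-th power of Frobenius embeds the quotient of the $(j+1)$-st Frobenius kernel of $\Gamma \cap K$ by the $j$-th one into the Frobenius kernel of $(K \cap Z_j)^{(p^j)}$.
So \eqref{eq:order} follows from Proposition \ref{prop:linear}.

\begin{proof}[Proof of Theorem \ref{thm:order} for the case $p=3$]
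Here $h'=r'$ and $Z_2=0$, so
\[ \log_3\card{G} \leq (r' + \dim K) + \dim(K \cap Z_1). \]
The first term is at most $6$ by Theorem \ref{thm:dimension}. We are done unless $\dim(K \cap Z_1) \geq 3$.

Only the components $E_6$, $A_8$, and $A_{17}$ contribute to $Z_1$, each by a line.
Since $N \leq 21$, in the remaining case $Z_1 \subset K$, and $Z_1$ comes from $3E_6$ or from $2E_6+A_8$.
For $3E_6$ the form $b$ is nondegenerate on the three-dimensional space $Z_1$, so there is no isotropic plane, contrary to Lemma \ref{lem:isotropic}.
For $2E_6+A_8$ the ring $\mathbf{C}$ has only five generators, and the bound is at most $5+3=8$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:order} for the case $p=2$]
Call a pair $(R,j)$ \emph{nondegenerate} in the following cases:
\begin{itemize}
\item $j=0$, and $R = E_7$ or $R = A_n$ with $n \equiv 1 \pmod 4$;
\item $R = D_n$ and $j<v_2(n)$.
\end{itemize}
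For such a pair $Z_j(R) = Z(R)$, and $b$ is nondegenerate on it.
Put $m_j(R) = \frac12\dim Z_j(R)$ for nondegenerate pairs, and $m_j(R) = \dim Z_j(R)$ for the others.
Let $m_j = \sum_R m_j(R)$.
By Lemma \ref{lem:isotropic} and \eqref{eq:isotropic}, $\dim(K \cap Z_j) \leq m_j+1$.

Call $j$ \emph{exceptional} if $\dim(K \cap Z_j) > m_j$. This requires a nondegenerate pair $(R,j)$.
Let $e$ be the number of exceptional $j$.
Then \eqref{eq:order} gives
\[ \log_2\card{G} \leq \beta(\Phi) + e, \qquad \beta(\Phi) = \sum_R \beta(R), \quad \beta(R) = h'(R) + \sum_j m_j(R). \]
From Table \ref{table:chow} we read off
\[ \beta(D_n) = n-1, \quad \beta(E_6) = 1, \quad \beta(E_7) = 7/2, \quad \beta(E_8) = 7, \]
and $\beta(A_n)$ is $1/2$ if $n \equiv 1 \pmod 4$ and $v_2(n+1)$ otherwise.
So $\beta(R) \leq \operatorname{rank}(R) - 1$, except that $\beta(A_1) = 1/2$.
It follows that
\begin{equation} \label{eq:beta}
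\parbox{0.84\textwidth}{for $l \in \{5,13,21\}$, every root system $\Psi \neq D_l$ of rank at most $l$ has $\beta(\Psi) \leq l - 3/2$.}
\end{equation}

Suppose $\Phi$ has no component $D_8$ or $D_{16}$. Then only $j=0,1$ can be exceptional.
If $\Phi \neq D_{21}$, then $\beta(\Phi)+e \leq 21 + 1/2$ by \eqref{eq:beta}.
If $\Phi = D_{21}$, then $\beta(\Phi)=20$ and $e=0$.

Now suppose $\Phi = D_n + \Psi$ with $n=8$ or $n=16$.
A nondegenerate pair with $j \geq 3$ exists only for $n=16$ and $j=3$.
In that case $Z_3 = Z(D_{16})$, so $j=3$ is not exceptional by Lemma \ref{lem:D8}.
Hence $e \leq 3$.
If $\Psi \neq D_{21-n}$, then \eqref{eq:beta} gives
\[ \beta(\Phi) + e \leq (n-1) + (21-n-3/2) + 3 = 21 + 1/2. \]
If $\Psi = D_{21-n}$, then for $j \leq 2$ the space $Z_j = Z$ has dimension $3$ and $m_j=2$.
An exceptional $j$ would give $K=Z$, contrary to Lemma \ref{lem:D8}.
So $e=0$ and $\beta(\Phi)=19$.

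As $\log_2\card{G}$ is an integer, it is at most $21$ in all cases.
\end{proof}

\section{Examples} \label{sec:examples}

\subsection{Surfaces attaining the bounds}

\begin{prop} \label{prop:examples}
For each $p$ there is an RDP K3 surface attaining both values in Table \ref{table:max}.
\end{prop}

\begin{proof}
For $p=13,17,19$, take the surfaces with $\mu_p$-actions in \cite[Section 9]{Mat1}.
For $p \leq 11$, consider the lattice $\Lambda \oplus Q$ in Table \ref{table:examples}.
Here $\mathsf{U}$ is the hyperbolic plane, and $\mathsf{H}$ has Gram matrix $\bigl(\begin{smallmatrix} 2 & 1 \\ 1 & -2 \end{smallmatrix}\bigr)$.
This lattice is even, of signature $(1,21)$, with discriminant group $(\bZ/p\bZ)^2$.
It is the Picard lattice of the superspecial K3 surface.
For $p$ odd this follows from the uniqueness of such a lattice \cite[Section 1]{RS81}, and for $p=2$ see \cite{DKo}.

\begin{table}
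\caption{Superspecial surfaces attaining the bounds} \label{table:examples}
\begin{tabular}{lllll}
\toprule
$p$ & $\Lambda$ & $Q$ & $\card{G}$ & $\dim\fg$ \\
\midrule
$2$ & $\mathsf{U}$ & $D_{20}$ & $2^{21}$ & $11$ \\
$3$ & $\mathsf{U}$ & $E_8+2E_6$ & $3^8$ & $6$ \\
$5$ & $\mathsf{H}$ & $2E_8+A_4$ & $5^3$ & $3$ \\
$7$ & $\mathsf{U}$ & $E_8+2A_6$ & $7^2$ & $2$ \\
$11$ & $\mathsf{U}$ & $2A_{10}$ & $11^2$ & $2$ \\
\bottomrule
\end{tabular}
\end{table}

Choose $h \in \Lambda$ with $h^2>0$ that is orthogonal to no root of $\Lambda$.
The roots orthogonal to $h$ are then exactly those of $Q$.
After applying reflections and a sign we may assume that $h$ is nef.
A multiple of $h$ defines a contraction to an RDP K3 surface $X$ with root lattice $Q$.
Since $Q$ is an orthogonal summand of $\NS$, the image of $\NS \to P$ is $Q$.
Hence $\cO(G) \cong \mathbf{C}$ by Theorem \ref{thm:chow}.
The order of $G$ and the dimension of its tangent space are read off from Table \ref{table:chow}.
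\end{proof}

\subsection{Equations}

The next two Weierstrass models appear in \cite[Section 9]{Mat1} as examples of $\mu_n$-actions.
In both cases the additional automorphisms can be seen directly.

\begin{example}[$p=11$]
The surface $y^2 = x^3 + x + t^{11}$ has two RDPs of type $A_{10}$.
The substitutions $t \mapsto at+b$ with $a^{11}=1$ and $b^{11}=0$ give an action of $\alpha_{11} \rtimes \mu_{11}$.
By Theorem \ref{thm:order} this is all of $\Aut^0(X)$.
\end{example}

\begin{example}[$p=2$]
The surface $y^2 = x^3 + t^2x + t^{11}$ has an RDP of type $D_{20}$, and the Picard lattice of its resolution is $\mathsf{U} \oplus D_{20}$.
By Theorem \ref{thm:chow}, $\cO(G)$ is a truncated polynomial ring on eleven generators of heights
\[ 5,\ 3,\ 3,\ 2,\ 2,\ 2,\ 1,\ 1,\ 1,\ 1,\ 1. \]

The order $2^{21}$ is accounted for as follows.
The substitutions
\[ (x,y) \mapsto (x+s^2,\ y+sx+ts+u), \qquad s^4 = u^2 = 0, \]
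where $s$ and $u$ are polynomials in $t$ of degrees at most $2$ and $6$, form a group scheme of order $4^3 \cdot 2^7 = 2^{13}$.
The action of $\mu_{32}$ contributes $2^5$.
Finally, the maps $t \mapsto t+b$ with $b^2=0$ and $t^{-1} \mapsto t^{-1}+c$ with $c^4=0$ lift to the surface after a faithfully flat extension, and they contribute $2^3$.
\end{example}

\end{document}
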